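\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of a Beck-type theorem in $\mathbb{F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helfgott and Rudnev proved that a Cartesian product $P=A\times A\subset\F_p^2$ with fewer than $p$ points determines at least $c|P|^{1+1/267}$ lines. We give a short, self-contained proof that it determines at least $\frac{4}{81}|P|^2$ lines. The proof compares the degree of one determinant with the number of its zeros, and needs only linear algebra and polynomials in one variable over a field.

The same determinant also yields their incidence theorem, with the exponent $\frac43$ obtained recently by Lewko and by Miao and Xie.
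\end{abstract}
\maketitle

\section{Introduction}

For a finite set $P$ of points in a plane, let $L(P)$ be the set of lines containing at least two of them. Beck \cite{Be} showed that in the real plane $|L(P)|$ has order $|P|^2$, unless a positive proportion of $P$ is collinear. This also follows from the Szemer\'edi--Trotter theorem \cite{ST}.

The first explicit analogue for small sets over a prime field is the main theorem of Helfgott and Rudnev \cite[Theorem 1]{HR}: if $P=A\times A\subset\F_p^2$ and $2\le |A|<\sqrt p$, then $|L(P)|\ge c|P|^{1+1/267}$, with $c>0$ absolute. We give a simple proof of the following stronger statement.

\begin{theorem}\label{beck}
Let $P\subset\F_p^2$ be a set of $N\le 3p$ points, at most $2N/3$ of which lie on any one line. Then
\[
|L(P)|\ge \frac{4}{81}N^2 .
\]
In particular, $|L(A\times A)|\ge\frac{4}{81}|A|^4$ whenever $A\subset\F_p$ and $2\le|A|\le\sqrt{3p}$.
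\end{theorem}

The second assertion follows from the first because a line contains at most $|A|\le |A|^2/2$ points of $A\times A$.

The proof in \cite{HR} makes the sum-product approach of Bourgain, Katz and Tao \cite{BKT} quantitative, using the Balog--Szemer\'edi--Gowers theorem, Pl\"unnecke--Ruzsa inequalities and a covering lemma. Jones \cite{J} improved the exponent. Much stronger bounds \cite{AMRS,SZ} then came from Rudnev's point-plane theorem \cite{Ru}, which rests on the work of Guth and Katz. In September 2026 Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem over $\F_p$. Their results already give the order of magnitude $|A|^4$ in Theorem \ref{beck}; what is offered here is the proof.

The simplest earlier route known to us is Lewko's. It constructs an auxiliary polynomial in three variables, makes it squarefree, and bounds its tangencies with parallel lines by a B\'ezout-type count with multiplicities. It then treats the degenerate restrictions separately and optimises the degree. Finally one passes from incidences to $L(P)$.

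Our proof of Theorem \ref{beck} needs no incidence theorem, no form of B\'ezout's theorem, no factorisation in several variables and no optimisation. Put $t=x+zy$, with $z$ an indeterminate, and evaluate $N$ of the functions $t^j$, $yt^j$ at the $N$ points of $P$. The resulting determinant is a polynomial in $z$, and a line with $r$ points contributes a zero of order $\binom{r-1}{2}$. One differentiation shows that the functions can be chosen so that the determinant is non-zero and has degree at most $\binom N2-\frac29N^2$. Since the numbers $\binom r2$ add up to $\binom N2$, the numbers $r-1$ add up to at least $\frac29N^2$. The Cauchy--Schwarz inequality finishes the proof.

Helfgott and Rudnev also bound the number $I(P,L)$ of incidences between $n<p$ points and $n$ lines by $Cn^{3/2-1/10678}$ \cite[Theorem 2]{HR}. Our determinant gives this too.

\begin{theorem}\label{inc}
A set $P$ of $n\le p^{3/2}$ points and a set $L$ of $n$ lines in $\mathbb P^2(\F_p)$ satisfy
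\[
I(P,L)\le 44\,n^{4/3}.
\]
\end{theorem}

This bound is known, with a better constant \cite{Le}. We prove it in the last section, so as to cover both theorems of \cite{HR}. That section uses resultants and is not needed for Theorem \ref{beck}. Our claim of greater simplicity concerns Theorem \ref{beck} only.

\subsection{Sources of the ideas}
The forms $x+zy$ go back to R\'edei \cite{Re}, and Lewko \cite{Le} works, as we do, with an indeterminate slope. Lemma \ref{zeros} is in the style of the determinant method \cite{BP,HB}. Lemma \ref{relation} is a dual form of the classical argument that a planar vector field of degree $d$ has at most about $3d$ invariant lines, if it has finitely many \cite{AGL,Pe}. Its extension, Lemma \ref{curve}, is essentially \cite[Theorem 2.1]{MX}.

Inequality \eqref{key} is a close relative of the known inequality between the second Betti number of a line arrangement and the splitting type of its logarithmic bundle; see \cite{Y,FV,CHMN}. Over $\mathbb C$, a stronger lower bound for the same sum is due to Langer \cite{La}, and de Zeeuw \cite{dZ} deduced Beck's theorem from it. None of these results is assumed below.

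\section{Background in polynomial algebra}

Let $\F$ be the algebraic closure of $\F_p$, and let $P$ be a set of $N$ points in the plane over $\F$. As $\F$ is infinite, we may choose affine coordinates $x,y$ in which the points of $P$ are finite and \emph{no two have the same ordinate}. Neither enlarging the field nor changing coordinates affects collinearity or incidences. Write $r_\ell=|P\cap\ell|$ for a line $\ell$, and $u_+=\max(u,0)$.

Let $K=\F(z)$. We regard $x$, $y$ and
\[
t=x+zy
\]
as functions from $P$ to $K$. The $N$ values of $t$ are distinct. For $f\in K[T]$, let $f_T$ be the usual derivative, and let $f_z$ be obtained by differentiating the coefficients with respect to $z$. At each point of $P$ the chain rule gives
\[
\frac{d}{dz}f(t)=f_z(t)+yf_T(t).
\]

The first lemma will provide a non-zero determinant. It is the only place in the proof of Theorem \ref{beck} where the characteristic matters.

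\begin{lemma}\label{relation}
Let $d<N/3$ and $d<p$. Suppose that $f,g\in K[T]$ have degree at most $d$, are not both zero, and satisfy $f(t)=y\,g(t)$ on $P$. Then at least $N-d$ points of $P$ are collinear.
\end{lemma}

\begin{proof}
We have $g\ne0$, since otherwise $f$ would have $N>d$ roots. Cancel the greatest common divisor of $f$ and $g$, of degree $e\le d$ say, and scale so that $g$ is monic. Now $f,g$ are coprime and have degree at most $d-e$, and $f(t)=y\,g(t)$ still holds on a set $P'$ of at least $N-e$ points.

Differentiating with respect to $z$ gives
\[
f_z(t)+yf_T(t)=y\,g_z(t)+y^2g_T(t)\qquad\text{on }P'.
\]
Multiply by $g(t)^2$ and replace $y\,g(t)$ by $f(t)$. We find that
\[
H=g^2f_z+fg\,(f_T-g_z)-f^2g_T
\]
vanishes at all the values of $t$ on $P'$. As $\deg H\le3(d-e)<N-e$, it follows that $H=0$.

Hence $g$ divides $f^2g_T$, and so divides $g_T$. Thus $g_T=0$, and $g=1$ because $\deg g<p$. The identity $H=0$ now reads $f_z=-ff_T$. If $f$ had degree $m$ with $2\le m<p$, the right side would have degree $2m-1$ and the left side degree at most $m$. So $f=\alpha T+\beta$ with $\alpha,\beta\in K$, and $P'$ satisfies the non-trivial linear equation
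\[
\alpha x+(\alpha z-1)y+\beta=0 .
\]
The points of $P'$ are therefore collinear over $K$, and hence over $\F$.
\end{proof}

The second lemma counts the zeros of such a determinant. Theorem \ref{beck} needs only the case $s=1$.

\begin{lemma}\label{zeros}
Let $s\ge1$. Suppose that $N$ functions $y^{i_1}t^{j_1},\dots,y^{i_N}t^{j_N}$, with $0\le i_\nu\le s$ and $j_\nu\ge0$, are linearly independent over $K$ on $P$. Then
\[
\sum_{\ell\in L(P)}\binom{(r_\ell-s)_+}{2}\le j_1+\dots+j_N .
\]
\end{lemma}

\begin{proof}
Form the $N\times N$ matrix of values of these functions, with one row for each point. Its determinant $\Delta\in\F[z]$ is non-zero, of degree at most $j_1+\dots+j_N$.

Fix $z_0\in\F$ and put $w=z-z_0$. The parallel lines $x+z_0y=c$ partition $P$. On such a line $\ell$ we have $y^it^j=y^i(c+wy)^j$. When $i\le s$, the coefficient of $y^k$ in this expression is divisible by $w^{(k-s)_+}$. So the row of a point $(x,y)\in P\cap\ell$ has the form
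\[
\sum_{k\ge0}y^k\,v_{\ell,k},\qquad v_{\ell,k}\in w^{(k-s)_+}\,\F[z]^N,
\]
where the row vectors $v_{\ell,k}$ do not depend on the point.

Expand $\Delta$ by linearity in every row. In a non-zero term, the $r_\ell$ points of each line $\ell$ must select distinct indices $k$. Their rows then supply at least
\[
\sum_{k=0}^{r_\ell-1}(k-s)_+=\binom{(r_\ell-s)_+}{2}
\]
factors of $w$. Hence the order of $\Delta$ at $z_0$ is at least the sum of these numbers over all the lines $x+z_0y=c$.

No line of $L(P)$ is horizontal, so each occurs for exactly one $z_0$. Summing over $z_0$ and comparing with $\deg\Delta$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{beck}}

Consider the sequence
\[
1,\quad y,\quad t,\quad yt,\quad t^2,\quad yt^2,\quad\dots
\]
in the $N$-dimensional space of functions from $P$ to $K$. It spans the space, since $t$ takes distinct values (Vandermonde). Strike out each term that is a linear combination of earlier ones. If $v$ is struck out then so is $tv$, because multiplication by $t$ shifts the sequence by two places. What remains is therefore a basis of the form
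\[
1,\,t,\,\dots,\,t^{a-1},\qquad y,\,yt,\,\dots,\,yt^{b-1},\qquad a+b=N.
\]

Let $d=\min(a,b)$. One of $t^d$, $yt^d$ was struck out, which gives a non-trivial relation $f(t)=y\,g(t)$ with $\deg f,\deg g\le d$. If $d<N/3$, then $d<p$, and Lemma \ref{relation} gives more than $2N/3$ collinear points, contrary to hypothesis. So $a,b\ge N/3$, and $ab\ge\frac29N^2$.

In what follows, sums run over $\ell\in L(P)$. Lemma \ref{zeros}, applied to our basis with $s=1$, gives
\[
\sum\binom{r_\ell-1}{2}\le\binom a2+\binom b2=\binom N2-ab .
\]
Each pair of points lies on exactly one line, so $\sum\binom{r_\ell}2=\binom N2$. Subtracting, we obtain
\begin{equation}\label{key}
\sum(r_\ell-1)\ge ab\ge\frac29N^2 .
\end{equation}
Finally $\sum(r_\ell-1)^2\le\sum r_\ell(r_\ell-1)\le N^2$, so by the Cauchy--Schwarz inequality
\[
|L(P)|\ge\frac{\bigl(\sum(r_\ell-1)\bigr)^2}{\sum(r_\ell-1)^2}\ge\frac4{81}N^2 .
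\]
This proves Theorem \ref{beck}. \qed

\begin{remark}
Larger sets need no new idea. If $P\subset\F_p^2$ has $N>3p$ points, then Lemma \ref{relation} forces $d\ge p$, since a line contains at most $p$ of them. Hence $ab\ge p(N-p)\ge\frac23pN$, and the same computation gives $|L(P)|\ge\frac49p^2$.
\end{remark}

\section{Proof of Theorem \ref{inc}}

We keep the notation of Section 2, and first extend Lemma \ref{relation} to higher powers of $y$.

\begin{lemma}\label{curve}
Let $s\ge1$ and $0\le d<p$. Suppose that a non-zero $F\in K[Y,T]$, with $\deg_YF\le s$ and $\deg_TF\le d$, satisfies $F(y,t)=0$ on $P$. Then all but at most $(2s+1)d$ points of $P$ lie on a curve of degree at most $s$ in $K^2$.
\end{lemma}

\begin{proof}
Let $G$ be an irreducible factor of $F$, of degree $i$ in $Y$ and $j$ in $T$. We show that either $G(y,t)$ vanishes at no more than $(2s+1)j$ points of $P$, or $G$ has total degree $i$. This suffices. The factors of the first kind account for at most $(2s+1)d$ points. The product of the others has total degree at most $s$, and defines the required curve after the invertible substitution $Y=y$, $T=x+zy$.

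If $i=0$, then $G(y,t)$ vanishes at no more than $j$ points, so let $i\ge1$. Order monomials lexicographically, comparing powers of $T$ first, and scale $G$ to have leading coefficient $1$. Put $G^*=G_z+YG_T$. By the chain rule, $G^*(y,t)=0$ at each point of $P$ where $G(y,t)=0$.

Suppose that $G^*\ne0$. Its leading monomial is smaller than that of $G$, so $G\nmid G^*$, and the two polynomials are coprime. Their resultant with respect to $Y$ is then a non-zero polynomial in $T$, of degree at most $ij+(i+1)j\le(2s+1)j$. It vanishes at the value of $t$ at each point where $G(y,t)=0$. These values are distinct, so the first alternative holds.

Suppose that $G^*=0$, and write $G=\sum_{k=0}^ig_k(T)Y^k$. Then $(g_i)_T=0$, and $(g_k)_T=-(g_{k+1})_z$ for $k<i$. Every $g_k$ has degree less than $p$, so downward induction gives $\deg g_k\le i-k$. This is the second alternative.
\end{proof}

Let $P$ and $L$ be as in Theorem \ref{inc}. We claim that every subset $P'\subseteq P$ of $N\ge1$ points contains a set $Q$ with
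\begin{equation}\label{piece}
|Q|\ge N/4,\qquad I(Q,L)\le4nN^{1/3}.
\end{equation}
Put $s=\lceil N^{1/3}\rceil$ and $d=\lfloor N/(4s+2)\rfloor$, so that $d\le\frac14N^{2/3}<p$. Consider on $P'$ the functions $y^it^j$ with $0\le i\le s$ and $0\le j\le d$. There are $(s+1)(d+1)>N/4$ of them.

\medskip
\emph{Case (i): the functions are linearly dependent over $K$.} By Lemma \ref{curve}, a set $Q$ of at least $N/2$ points of $P'$ lies on a curve of degree at most $s$. At most $s$ lines are components of this curve, and every other line meets it in at most $s$ points. Hence $I(Q,L)\le sN+sn\le4nN^{1/3}$.

\medskip
\emph{Case (ii): the functions are linearly independent over $K$.} Then they remain independent on some set $Q\subseteq P'$ of exactly $(s+1)(d+1)$ points. Lemma \ref{zeros}, applied to $Q$, gives
\[
\sum_{\ell\in L}\bigl(|Q\cap\ell|-s-1\bigr)_+^2\le2(s+1)\binom{d+1}2=|Q|\,d\le\frac14N^{5/3}.
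\]
By the Cauchy--Schwarz inequality and $N\le n$,
\[
I(Q,L)\le(s+1)n+\frac12n^{1/2}N^{5/6}\le4nN^{1/3}.
\]

\medskip
This establishes \eqref{piece}. Starting with $P$, remove such sets $Q$ one after another until nothing is left. At most $(3/4)^kn$ points remain after $k$ steps, so
\[
I(P,L)\le4n^{4/3}\sum_{k\ge0}(3/4)^{k/3}\le44\,n^{4/3}.
\]
This proves Theorem \ref{inc}. \qed

\begin{thebibliography}{99}

\bibitem{AMRS} E. Aksoy Yazici, B. Murphy, M. Rudnev and I. Shkredov, \emph{Growth estimates in positive characteristic via collisions}, Int. Math. Res. Not. (2017), 7148--7189.

\bibitem{AGL} J. C. Art\'es, B. Gr\"unbaum and J. Llibre, \emph{On the number of invariant straight lines for polynomial differential systems}, Pacific J. Math. 184 (1998), 207--230.

\bibitem{Be} J. Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry}, Combinatorica 3 (1983), 281--297.

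\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

\bibitem{CHMN} D. Cook II, B. Harbourne, J. Migliore and U. Nagel, \emph{Line arrangements and configurations of points with an unexpected geometric property}, Compos. Math. 154 (2018), 2150--2194.

\bibitem{FV} D. Faenzi and J. Vall\`es, \emph{Logarithmic bundles and line arrangements, an approach via the standard construction}, J. Lond. Math. Soc. 90 (2014), 675--694.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{HR} H. A. Helfgott and M. Rudnev, \emph{An explicit incidence theorem in $\F_p$}, Mathematika 57 (2011), 135--145; arXiv:1001.1980.

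\bibitem{J} T. G. F. Jones, \emph{Further improvements to incidence and Beck-type bounds over prime finite fields}, arXiv:1206.4517.

\bibitem{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{Pe} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier 51 (2001), 1385--1405.

\bibitem{Re} L. R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, 1973.

\bibitem{Ru} M. Rudnev, \emph{On the number of incidences between points and planes in three dimensions}, Combinatorica 38 (2018), 219--254.

\bibitem{SZ} S. Stevens and F. de Zeeuw, \emph{An improved point-line incidence bound over arbitrary fields}, Bull. Lond. Math. Soc. 49 (2017), 842--858.

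\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\bibitem{Y} M. Yoshinaga, \emph{On the freeness of 3-arrangements}, Bull. London Math. Soc. 37 (2005), 126--134.

\bibitem{dZ} F. de Zeeuw, \emph{Spanned lines and Langer's inequality}, arXiv:1802.08015.

\end{thebibliography}

\end{document}
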